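\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand\blackslug{\hbox{\hskip 1pt \vrule width 4pt height 8pt depth 1.5pt \hskip 1pt}}
\newcommand\bbox{\hfill \quad \blackslug \bigbreak}
\def\lx{,\ldots,}
\newcommand{\Q}{\mathbb{Q}}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\claim}[2]{\bigskip\noindent(#1) {\em #2}\bigskip\par\noindent}

\title{Rainbow induced paths: a logarithmic bound, \\ and a disproof of Aravind's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that in every colouring of a graph with bounded clique number and chromatic number $\chi$, there is an induced
path with $\Omega(\log\chi)$ vertices, all of different colours. The best previous bound was $(\log\chi)^{1/2-o(1)}$.
Aravind conjectured that in a triangle-free graph there is always such a path with $\chi$ vertices. We show that this is
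false, already for $\chi=7$, and that the longest such path can have as few as $\chi^{1/2+o(1)}$ vertices. For every fixed
$\kappa\ge 2$ we give examples with clique number at most $\kappa$ in which it has at most $\chi^{1/\kappa+o(1)}$ vertices.
\end{abstract}

\section{Introduction}

All graphs are simple, and they are finite except in an intermediate step of section 3. We write $\chi(G)$ and $\omega(G)$
for the chromatic number and clique number of $G$, and $G[X]$ for the subgraph induced on $X$.
A {\em coloured graph} $(G,\phi)$ is a graph $G$ together with a map $\phi$ from $V(G)$ to the positive integers that gives
adjacent vertices different values, called their {\em colours}. There is no limit on the number of colours.
A path is {\em rainbow} if no colour occurs twice on it. We write $\log$ for the logarithm to base two.

A triangle-free coloured graph $(G,\phi)$ has an induced path with $\chi(G)$ vertices, by a theorem of
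Gy\'arf\'as~\cite{gyarfas}, and a rainbow path with $\chi(G)$ vertices, by the Gallai-Roy theorem~\cite{gallai,roy}.
Aravind (see~\cite{babu}) proposed that one path can do both jobs.

\begin{thm}\label{aravind}
{\bf Conjecture:} Every triangle-free coloured graph $(G,\phi)$ has a rainbow induced path with $\chi(G)$ vertices.
\end{thm}

For integers $\kappa,s\ge 1$, let $f(\kappa,s)$ be the largest chromatic number of a coloured graph with clique number at
most $\kappa$ in which every rainbow induced path has at most $s$ vertices. Thus \ref{aravind} says that $f(2,s)\le s$.
With the word ``rainbow'' omitted, Gy\'arf\'as's argument gives the bound $s^{\kappa-1}$ for all $\kappa$. Aravind, Cambie,
Cames van Batenburg, de Joannis de Verclos, Kang and Patel~\cite{structure} conjectured that the same is true for rainbow paths.

\begin{thm}\label{cliqueconj}
{\bf Conjecture:} $f(\kappa,s)\le s^{\kappa-1}$ for all $\kappa\ge 2$ and $s\ge 1$.
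\end{thm}

Babu, Basavaraju, Chandran and Francis~\cite{babu} proved \ref{aravind} when the girth is at least the chromatic number.
For graphs of girth at least five, Gy\'arf\'as and S\'ark\"ozy~\cite{gs} bounded the chromatic number by a function of $s$, and
Basavaraju, Chandran, Francis and Murali~\cite{variants} made the bound quadratic. Scott and Seymour~\cite{ss} proved that
$f(\kappa,s)$ is always finite. The best estimate so far is due to Aravind, Gupta and Mathew~\cite{agm}, who sharpened a
lemma of~\cite{ss} to show that $f(2,s)\le 2^{O(s^2\log s)}$. This guarantees a rainbow induced path with
$(\log\chi(G))^{1/2-o(1)}$ vertices. Our first result brings the bound down to a single exponential.

\begin{thm}\label{upper}
For all $\kappa,s\ge 1$,
$$f(\kappa,s)\le s^{\kappa-1}\binom{(\kappa+1)s}{2s}, \qquad\mbox{and}\qquad f(2,s)\le (27/4)^s.$$
\end{thm}

So $f(\kappa,s)\le 2^{O(s)}$ for fixed $\kappa$, and every triangle-free coloured graph $(G,\phi)$ has a rainbow induced path
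with at least $\log_7\chi(G)$ vertices. The same method gives a bound that is polynomial in $s$ and in the logarithm of the
number of colours (see \ref{fewcolours}).

Our second result is that \ref{aravind} is false, and that \ref{cliqueconj} is false for every $\kappa\ge 2$. In each case
the exponent is too small.

\begin{thm}\label{lower}
For each fixed $\kappa\ge 2$,
$$f(\kappa,s)\ge s^{\kappa}\,2^{-O(\sqrt{\log s})}.$$
In particular, there are triangle-free coloured graphs with arbitrarily large chromatic number $\chi$ in which every rainbow
induced path has at most $\chi^{1/2+o(1)}$ vertices.
\end{thm}

We also show that $f(2,6)\ge 7$. We have not determined the order of growth of $f$, and it remains open whether $f(2,s)$ is
bounded by a polynomial. Section 2 contains the proof of \ref{upper}, and section 3 that of \ref{lower}; the two can be read
independently. We end with some open questions.

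\section{The upper bound}

As in~\cite{ss}, a {\em grading} of a graph is a sequence $(W_1\lx W_n)$ of disjoint sets whose union is the vertex set, and
the vertices of $W_j$ are {\em later} than those of $W_i$ when $j>i$. The proof in~\cite{ss} grades the vertices according to
the rainbow induced paths that reach them, in the manner of Gy\'arf\'as's path argument~\cite{gyarfas}. It does this once for
each vertex of the path, and loses a large factor each time. The next lemma treats all these gradings at once.

\begin{thm}\label{lex}
Let $(G,\phi)$ be a coloured graph in which every rainbow induced path has at most $s$ vertices. Then $V(G)$ is the union of
disjoint sets $V_1\lx V_s$, where $V_1$ is stable, and for $2\le j\le s$ there is a grading $(W_1\lx W_n)$ of $G[V_j]$ such that
\begin{itemize}
\item each $W_i$ is contained in the neighbourhood of some vertex of $G$; and
\item for each $u\in V_j$, at most $j-1$ colours occur on the later neighbours of $u$ in $V_j$.
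\end{itemize}
\end{thm}
\Proof
Fix a linear order of $V(G)$, regard paths as sequences of vertices, and order sequences lexicographically.
For each vertex $v$, let $P(v)$ be the least rainbow induced path with last vertex $v$, and let $Q(v)$ be the (possibly empty)
sequence obtained from $P(v)$ by deleting $v$. Let $V_j$ be the set of vertices $v$ such that $P(v)$ has $j$ vertices.

\claim{1}{If $u,v\in V_j$ are adjacent and $P(u)<P(v)$, then $j\ge 2$, and either $Q(u)=Q(v)$ or the colour $\phi(v)$ occurs
on $Q(u)$.}
Let $P(u)=(p_1\lx p_j)$. It is enough to assume that $\phi(v)$ does not occur on $Q(u)$, and deduce that $j\ge 2$ and
$Q(u)=Q(v)$. Since $u,v$ are adjacent, $\phi(v)$ does not occur on $P(u)$. Choose $i$ minimum such that $p_i$ is adjacent to $v$.
Then $P'=(p_1\lx p_i,v)$ is a rainbow induced path, and so $P(u)<P(v)\le P'$. Both $P(u)$ and $P'$ begin with $p_1\lx p_i$, and
therefore so does $P(v)$. But $P(v)$ is induced and $v$ is adjacent to $p_i$, so $P(v)=P'$. Hence $j=i+1\ge 2$ and $Q(v)=Q(u)$.
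This proves (1).

\bigskip
By (1), $V_1$ is stable. For $j\ge 2$, let $Q_1<\cdots<Q_n$ be the distinct sequences $Q(v)$ with $v\in V_j$, and let
$W_i=\{v\in V_j:Q(v)=Q_i\}$. The last vertex of $Q_i$ is adjacent to every vertex of $W_i$. If $u\in W_i$ and $v\in V_j$ is a
later neighbour of $u$, then $P(u)<P(v)$ and $Q(u)\ne Q(v)$, so by (1), $\phi(v)$ is one of the $j-1$ colours of $Q_i$.
This proves \ref{lex}.~\bbox

Let us say that a coloured graph is {\em $d$-thin} if its vertices can be linearly ordered so that at most $d$ colours occur on
the later neighbours of each vertex. A set $X$ of vertices is $d$-thin if $G[X]$ is. (This is an acyclic form of the directed
local colourings of~\cite{kps}.)

\begin{thm}\label{partition}
Let $(G,\phi)$ be a coloured graph with $\omega(G)\le\kappa$ in which every rainbow induced path has at most $s$ vertices.
Then $V(G)$ can be partitioned into at most $s^{\kappa-1}$ sets, each of which is $(\kappa-1)(s-1)$-thin.
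\end{thm}
\Proof
We use induction on $\kappa$; the case $\kappa=1$ is clear. Let $\kappa\ge 2$ and apply \ref{lex}. The set $V_1$ is $0$-thin,
so it suffices to partition each $V_j$ with $j\ge 2$ into $s^{\kappa-2}$ suitable sets. Let $(W_1\lx W_n)$ be the grading of
$G[V_j]$. Since $\omega(G[W_i])\le\kappa-1$, we can partition $W_i$ into $(\kappa-2)(s-1)$-thin sets $W_i^h$, possibly empty,
for $1\le h\le s^{\kappa-2}$. For each $h$, order $W_1^h\cup\cdots\cup W_n^h$ by listing the sets $W_1^h\lx W_n^h$ in turn,
each in its own order. At most $(\kappa-2)(s-1)+(j-1)$ colours occur on the later neighbours of any vertex.
This proves \ref{partition}.~\bbox

It remains to colour thin graphs. As in~\cite{agm}, we separate the edges on which the order agrees with the order of the
colours from those on which it does not.

\begin{thm}\label{thin}
Let $(G,\phi)$ be a $d$-thin coloured graph in which every rainbow induced path has at most $s$ vertices. Then
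$\chi(G)\le\binom{2s+d-1}{d}$.
\end{thm}
\Proof
Fix an order showing that $(G,\phi)$ is $d$-thin, and let $L(u)$ be the set of colours of the later neighbours of $u$.
For $0\le a\le d$, let $X_a$ be the set of vertices $u$ such that exactly $a$ members of $L(u)$ are greater than $\phi(u)$.
Fix $a$, and direct each edge of $G[X_a]$ from its earlier end to its later end. An edge from $u$ to $v$ is {\em rising} if
$\phi(u)<\phi(v)$, and {\em falling} otherwise. The {\em rank} of a rising edge from $u$ to $v$ is the number of members of
$L(u)$ that are at least $\phi(v)$. Thus every rank belongs to $\{1\lx a\}$.

We define functions $g_1\lx g_a$ on $X_a$ in turn. Let $g_i(v)$ be the maximum number of edges in a directed path of $G[X_a]$
that ends at $v$, uses only rising edges of rank $i$, and has all its vertices agreeing with $v$ on $g_1\lx g_{i-1}$.

\claim{1}{The ends of a rising edge of rank $i$ do not agree on all of $g_1\lx g_i$.}
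If the edge goes from $u$ to $v$, and $u,v$ agree on $g_1\lx g_{i-1}$, then a path attaining $g_i(u)$ can be extended to $v$,
and so $g_i(v)>g_i(u)$. This proves (1).

\claim{2}{$g_1(v)+\cdots+g_a(v)\le s-1$ for each $v\in X_a$.}
Let $v_a=v$. For $i=a\lx 1$ in turn, let $P_i$ be a path attaining $g_i(v_i)$, and let $v_{i-1}$ be its first vertex.
By downward induction, $v_i$ agrees with $v$ on $g_1\lx g_i$, and all vertices of $P_i\cup\cdots\cup P_a$ agree with $v$ on
$g_1\lx g_{i-1}$. Thus $P=P_1\cup\cdots\cup P_a$ is a directed path with $g_1(v)+\cdots+g_a(v)$ edges. It is rainbow, because
all its edges are rising.

Suppose that $P$ is not induced. Then there are vertices $x,y,z$ in this order on $P$, such that $xy$ is an edge of some
$P_i$ and $x$ is adjacent to $z$. Since $\phi(z)>\phi(y)$, the edge $xz$ is rising and has rank less than $i$.
But $x,z$ agree on $g_1\lx g_{i-1}$, contrary to (1). So $P$ is induced, and has at most $s$ vertices. This proves (2).

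\bigskip
By (1) and (2), the subgraph of $G[X_a]$ formed by the rising edges has chromatic number at most $\binom{s-1+a}{a}$.
For $u\in X_a$, at most $d-a$ members of $L(u)$ are smaller than $\phi(u)$. So the same argument, with the order of the colours
reversed, gives the bound $\binom{s-1+d-a}{d-a}$ for the falling edges. Consequently
$$\chi(G)\le\sum_{a=0}^d\binom{s-1+a}{a}\binom{s-1+d-a}{d-a}=\binom{2s+d-1}{d},$$
where both sides of the equality are the coefficient of $x^d$ in $(1-x)^{-2s}$. This proves \ref{thin}.~\bbox

Now we deduce \ref{upper}, in the following form.

\begin{thm}\label{upper2}
Let $(G,\phi)$ be a coloured graph with $\omega(G)\le\kappa$ in which every rainbow induced path has at most $s$ vertices.
Then $\chi(G)\le s^{\kappa-1}\binom{(\kappa+1)s}{2s}$, and if $\kappa=2$ then $\chi(G)\le (27/4)^s$.
\end{thm}
\Proof
With $d=(\kappa-1)(s-1)$ we have $\binom{2s+d-1}{d}\le\binom{(\kappa+1)s}{2s}$, so the first statement follows from
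\ref{partition} and \ref{thin}. If $\kappa=2$, the sets $W_i$ in \ref{lex} are stable, and so each $V_j$ is $(j-1)$-thin.
By \ref{thin},
$$\chi(G)\le\sum_{d=0}^{s-1}\binom{2s+d-1}{d}=\binom{3s-1}{s-1}\le\binom{3s}{s}\le (27/4)^s.$$
This proves \ref{upper2}.~\bbox

When there are not too many colours, we can replace \ref{thin} by a random choice of a kind that is standard for local
colourings (see~\cite{local,kps}).

\begin{thm}\label{fewcolours}
Let $\kappa,m\ge 2$, and let $(G,\phi)$ be as in \ref{upper2}. If $\phi$ uses at most $m$ colours, then
$\chi(G)\le 4\kappa^2s^{\kappa+1}\ln m$.
\end{thm}
\Proof
Let $d=(\kappa-1)(s-1)$ and $t=\lfloor e(d+1)^2\ln m\rfloor+1\le 4\kappa^2s^2\ln m$. By \ref{partition}, it suffices to show
that every $d$-thin set is a union of $t$ stable sets. Within such a set, define $L(u)$ as in the proof of \ref{thin}.
A set $A$ of colours {\em captures} $u$ if $\phi(u)\in A$ and $A\cap L(u)=\emptyset$; the vertices captured by $A$ form a
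stable set. If each colour is put in $A$ independently with probability $1/(d+1)$, then $A$ captures $u$ with probability at
least $1/(e(d+1))$. So the probability that $t$ independent choices all fail to capture $u$ is less than $m^{-(d+1)}$.
This event depends only on the pair $(\phi(u),L(u))$, and there are at most $m^{d+1}$ such pairs. Hence some $t$ sets between
them capture every vertex. This proves \ref{fewcolours}.~\bbox

\section{The counterexamples}

Our constructions start from the shift graphs of Erd\H{o}s and Hajnal~\cite{eh}, coloured by one coordinate. Kierstead and
Trotter~\cite{kierstead} used such colourings to exclude rainbow claws. We also join new vertices to selected stable sets, as
in the constructions of Zykov and Burling, and we borrow the word ``probe'' for these sets from~\cite{pawlik}. As usual for
shift graphs, the chromatic number is bounded below by Ramsey's theorem~\cite{ramsey}:

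\begin{thm}\label{ramsey}
For all $n,m,k\ge 1$ there exists $N$ such that, whenever the $n$-element subsets of $\{1\lx N\}$ are divided into $k$ classes,
some $m$-element set has all its $n$-element subsets in one class.
\end{thm}

We begin with a small counterexample to \ref{aravind}. It is not needed later, but it shows the two ways in which we shall
stop a path: it may be forced to return to a probe, or it may have used up the colours that it needs in order to continue.

\begin{thm}\label{seven}
There is a triangle-free coloured graph with chromatic number seven and with no rainbow induced path on seven vertices.
\end{thm}
\Proof
Let $C$ be a cycle with vertices $u,a_1\lx a_6$ in order. Give $u$ the label $3$, and give $a_i$ the label $1$ or $2$ according
as $i$ is odd or even. The stable sets $\{u,a_2,a_5\}$, $\{a_1,a_6\}$, $\{a_3\}$, $\{a_4\}$ partition $V(C)$, and every
three-vertex path with three different labels has both ends in the same one of these sets. Let $A$ be the disjoint union of
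three copies of $C$. A {\em probe} of $A$ is a union of three of these sets, one from each copy.

Let $N$ be large. For each increasing sequence $x=(x_1\lx x_5)$ in $\{1\lx N\}$, take a copy $A_x$ of $A$, and give the colour
$x_i$ to its vertices with label $i$. For each $t\in\{1,2,3,4\}$ and each probe $I$, add a {\em core} vertex $(t,x,I)$ with
colour $x_4$, adjacent to the copy of $I$ in $A_x$. Finally, join $(t,x,I)$ to $(t',x',I')$ if $t<t'$ and
$(x'_1\lx x'_4)=(x_2\lx x_5)$. Let $G$ be the resulting coloured graph. The core neighbours of $(t,x,I)$ with larger first term
all have colour $x_5$, and those with smaller first term all have colour $x_3$. In particular no three core vertices form a
triangle. Since probes are stable, and adjacent core vertices are attached to different copies of $A$, the graph $G$ is
triangle-free.

\claim{1}{$\chi(G)\ge 7$.}
Suppose that $\psi$ is a six-colouring of $G$. It takes at least three values on each copy of $C$, so for each $x$ we may choose
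a probe $I_x$ and a set $T_x$ of three values that $\psi$ takes on the copy of $I_x$ in $A_x$. By \ref{ramsey} there are six
integers such that, for sequences $x$ drawn from them, neither $T_x$ nor any of the four values $\psi(t,x,I_x)$ depends on $x$.
By considering the first five and the last five of these integers, we see that these four values are distinct. None of them is
in $T_x$, a contradiction. This proves (1).

\bigskip
Let $P$ be a rainbow induced path of $G$. If it has no core vertex then it has at most three vertices, so we assume it has one.
All vertices outside $A_x$ with a neighbour in $A_x$ have colour $x_4$. Hence the core vertices of $P$ form a subpath $R$, and
the rest of $P$ consists of at most two tails, each in the copy of $A$ attached to an end of $R$. Since $P$ is rainbow, the
first term $t$ is monotone along $R$, and so $|V(R)|\le 4$. Let $x,x'$ be the sequences of the ends of $R$ with least and
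greatest $t$ respectively. Each of $x'_1,x'_2,x'_3$ is either in $\{x_1,x_2,x_3\}$ or a colour of $R$, so
$|V(P)|\le |V(R)|+3$. If $|V(R)|=4$, then $x'_1,x'_2,x'_3$ are all colours of $R$, and there is at most one tail. This tail
begins in a probe and does not return to it, so it has at most two vertices. Thus $|V(P)|\le 6$ in all cases.
Passing to an induced subgraph with chromatic number exactly seven, we obtain \ref{seven}.~\bbox

For the main construction it is convenient to use infinite graphs, with rational numbers as colours. Let $\Q^{(n)}$ be the set
of strictly increasing sequences of $n$ rationals. A {\em stretch} is an increasing bijection from $\Q$ to itself; every
increasing bijection between two finite subsets of $\Q$ extends to a stretch. A {\em template} is a graph $H$ with vertex set
$T\times\Q^{(n)}$, for some finite set $T$ and some $n$, together with an index $p\in\{1\lx n\}$, satisfying the three
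conditions below. For a vertex $v=(t,x)$, we call $t$ its {\em type}, $x_1\lx x_n$ its {\em coordinates}, and $\phi(v)=x_p$ its
{\em colour}.
\begin{itemize}
\item Adjacent vertices have different colours.
\item Every stretch, applied to all coordinates, is an automorphism of $H$.
\item For every two distinct types, some vertex of the first type is adjacent to some vertex of the second.
\end{itemize}

\begin{thm}\label{finite}
Let $H$ be a template with $k$ types and clique number at most $\kappa$, in which every rainbow induced path has at most $s$
vertices. Then $f(\kappa,s)\ge k$.
\end{thm}
\Proof
Let $N$ be large, and let $G$ be the finite subgraph induced on the vertices with all coordinates in $\{1\lx N\}$. It suffices
to show that $\chi(G)\ge k$. Suppose that $\psi$ is a $(k-1)$-colouring of $G$. By \ref{ramsey} there is a set $M$ of $2n$
integers such that, on the vertices with all coordinates in $M$, the value of $\psi$ depends only on the type. Two types receive
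the same value. Take adjacent vertices of $H$ with these types. Some stretch moves all their coordinates into $M$, and so gives
two adjacent vertices of $G$ with the same value of $\psi$, a contradiction. This proves \ref{finite}.~\bbox

Fix an integer $q\ge 2$, and let $a\ge 1$. An {\em $a$-system} consists of a triangle-free template $H$, a choice of $q$ indices
in $\{1\lx n\}$ that are either all less than $p$ or all greater than $p$, and a stable set $I(y)\subseteq V(H)$, called a
{\em probe}, for each $y\in\Q^{(q)}$. The coordinates of a vertex $v$ at the chosen indices are its {\em marks}, and they form a
sequence $h(v)\in\Q^{(q)}$. We require the following.
\begin{enumerate}
\item[(S1)] Each probe $I(y)$ contains vertices of every type, and the colour of each of its vertices is a term of $y$.
Every stretch $\sigma$ maps $I(y)$ onto $I(\sigma(y))$.
\item[(S2)] Every rainbow induced path of $H$ has at most $qa$ vertices.
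\item[(S3)] Let $P$ be a rainbow induced path whose first vertex is its only vertex in some probe $I(y)$. If $P$ has more than
$a$ vertices, then every mark of its last vertex is the colour of a vertex of $P$.
\end{enumerate}

The next result is the main step. We take many copies of $H$, arranged in $q^2$ levels, and join each vertex $v$ to probes in
lower levels whose colours are the marks of $v$. By (S3), a path that enters a copy from above and stays there for long cannot
go any further down. So a path gains at most $a$ vertices in all but three of the copies it visits, although $H$ itself may
have rainbow induced paths with $qa$ vertices.

\begin{thm}\label{step}
If there is an $a$-system with $k$ types, then there is a $5qa$-system with $q^2k$ types.
\end{thm}
\Proof
Let $H$, with marks $h(v)$ and probes $I(y)$, be an $a$-system with $k$ types. Negating all rationals and reversing all
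sequences turns an $a$-system into an $a$-system, so we may assume that the marks of each vertex are less than its colour.

Let the vertices of $H'$ be the triples $(i,v,c)$ such that $1\le i\le q^2$, $v\in V(H)$, $c\in\Q^{(q^2)}$, and $c_1$ is greater
than every coordinate of $v$. We call $i$ the {\em level} and $c$ the {\em list} of this vertex. Its type is the pair formed by
$i$ and the type of $v$; its coordinates are those of $v$ followed by $c_1\lx c_{q^2}$; and its colour is $\phi(v)$.
Two vertices $(i,v,c)$ and $(i',v',c')$ with $i'\le i$ are adjacent if either
\begin{itemize}
\item $i'=i$, $c'=c$, and $v,v'$ are adjacent in $H$; or
\item $i'<i$, $c'=(\phi(v),c_1\lx c_{q^2-1})$, and $v'\in I(h(v))$.
\end{itemize}
In the second case the edge is {\em vertical}, $(i,v,c)$ is a {\em parent} of $(i',v',c')$, and $(i',v',c')$ is a {\em child} of
$(i,v,c)$. A {\em block} is the set of all vertices with a given level and list; we identify it with the corresponding induced
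subgraph of $H$. Note that all parents of vertices in a block with list $c$ have the same colour $c_1$, and this is greater than
every colour in the block.

\claim{1}{$H'$ is a triangle-free template with $q^2k$ types.}
Adjacent vertices have different colours, by the last remark, and stretches are automorphisms, by (S1). Two distinct types in
the same level are joined by an edge, since every edge of $H$ occurs in some block of that level. Now let $i'<i$, and let $t,t'$
be types of $H$, possibly equal. Choose $v$ of type $t$, and $v'\in I(h(v))$ of type $t'$. Since the marks of $v$ are less than
$\phi(v)$, some stretch fixes all of them and moves all coordinates of $v'$ below $\phi(v)$. By (S1) we may therefore assume
that all coordinates of $v'$ are less than $\phi(v)$. Then each vertex $(i,v,c)$ has a child $(i',v',c')$. So $H'$ is a template.

Suppose that $H'$ has a triangle, and consider its vertices of least level. If there is just one, then the other two vertices
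are parents of it, and have the same colour. If there are two, then they lie in one block and have a common parent, so some
probe of $H$ is not stable. If there are three, then $H$ has a triangle. Each case is impossible. This proves (1).

\claim{2}{Let $P$ be a rainbow induced path of $H'$, traversed from one end. Then its vertical edges consist of some number $u$
of steps up, followed by some number $d$ of steps down, and $|V(P)|\le 3qa+(u+d)a$.}
Deleting the vertical edges divides $P$ into {\em segments}, each contained in a block. If a segment were entered by a step down
and left by a step up, then the vertices just before and just after it would have the same colour. This gives the first
assertion.

The first segment, the last segment and the segment of highest level each have at most $qa$ vertices, by (S2). Let $R$ be any
other segment. Then $P$ contains a parent $(i,v,c)$ of one end of $R$, and a child $z$ of the other end $w$ of $R$ (the two ends
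may be equal). The neighbours of $(i,v,c)$ in the block of $R$ are exactly the vertices of $I(h(v))$ in that block. Since $P$ is
induced, $R$ is a rainbow induced path of $H$ ending at $w$, whose first vertex is its only vertex in $I(h(v))$. By (S1), the
colour of $z$ is a mark of $w$ in $H$, and since $P$ is rainbow, this colour does not occur on $R$. Thus $|V(R)|\le a$ by (S3).
There are at most $u+d$ such segments. This proves (2).

\bigskip
We define the marks of $(i,v,c)$ in $H'$ to be $c_1\lx c_q$; they are all greater than its colour. For $y\in\Q^{(q)}$, let
$I'(y)$ be the set of vertices $(i,v,c)$ such that, for some $j\in\{1\lx q\}$,
$$\phi(v)=y_j,\qquad i>(j-1)q,\qquad\mbox{and}\qquad c_{gq}=y_{j+g}\ \mbox{ for }1\le g\le q-j.$$

\claim{3}{The sets $I'(y)$ are stable and satisfy {\rm (S1)}.}
Suppose that $w,w'\in I'(y)$ are adjacent, where $w$ has list $c$ and colour $y_j$, and $w'$ has a greater colour. Then $j<q$,
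and the colour of $w'$ is at least $y_{j+1}=c_q>c_1$. But every neighbour of $w$ has colour at most $c_1$, a contradiction.
So $I'(y)$ is stable.

For each type of $H$ there is a vertex $v$ of that type with colour $y_1$ and with all coordinates less than $y_2$. Since $\Q$
is dense, there is a list $c$ with $c_1$ greater than all these coordinates and with $c_{gq}=y_{1+g}$ for $1\le g\le q-1$.
Then $(i,v,c)\in I'(y)$ for every level $i$. So $I'(y)$ contains vertices of every type, and the rest of (S1) is clear.
This proves (3).

\claim{4}{In {\rm (2)}, if the first vertex of $P$ is its only vertex in $I'(y)$, then $u<q$.}
Let the first vertex have level $i$, list $c$ and colour $y_j$. If $j=q$, then $i>q^2-q$, and there is no room for $q$ steps up.
So suppose that $j<q$ and $u\ge q$. Let $w$ be the vertex reached by the $q$th step up, and let it have level $i^*$ and list
$c^*$. No step down precedes $w$. The list does not change along a segment, and a step up from a vertex with list
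$(b_1,b_2\lx b_{q^2})$ leads to a vertex with colour $b_1$ whose list begins with $b_2\lx b_{q^2}$. Hence $w$ has colour
$c_q=y_{j+1}$, and
$$i^*\ge i+q>jq,\qquad c^*_{gq}=c_{(g+1)q}=y_{j+1+g}\ \mbox{ for }1\le g\le q-j-1.$$
Thus $w\in I'(y)$, a contradiction. This proves (4).

\bigskip
It remains to check (S2) and (S3) for $H'$, with $5qa$ in place of $a$. In (2) we have $u,d<q^2$, and so every rainbow induced
path of $H'$ has at most $3qa+2q^2a\le 5q^2a$ vertices. This is (S2). Now let $P$ be as in (4), with more than $5qa$ vertices.
By (2), $u+d>2q$, and so by (4), $d>q$. Thus the last $q$ vertical edges of $P$ are all steps down. Each step down puts the
colour of its upper end at the front of the list. Consequently the first $q$ terms of the list of the last vertex of $P$, which
are its marks, are all colours of vertices of $P$. This is (S3), and proves \ref{step}.~\bbox

\begin{thm}\label{iterate}
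For all $q\ge 2$ and $j\ge 0$, there is a triangle-free template with $q^{2j}$ types in which every rainbow induced path has at
most $q(5q)^j$ vertices.
\end{thm}
\Proof
Take the template with one type and no edges, and with $n=p=q+1$. Let the marks of a vertex be its first $q$ coordinates, and
let $I(y)$ be the set of vertices with colour $y_1$. This is a $1$-system. Applying \ref{step} $j$ times, we obtain a
$(5q)^j$-system with $q^{2j}$ types. This proves \ref{iterate}.~\bbox

If the clique number is allowed to grow, a simpler step is available.

\begin{thm}\label{cliquestep}
Let $H$ be a template with $k$ types and clique number at most $\kappa$, in which every rainbow induced path has at most $b$
vertices. For each $r\ge 1$ there is a template with $rk$ types and clique number at most $\kappa+1$, in which every rainbow
induced path has at most $b+2(r-1)$ vertices.
\end{thm}
\Proof
Take as vertices the triples $(i,v,c)$ with $1\le i\le r$ and $v\in V(H)$, where $c$ is a single rational greater than every
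coordinate of $v$. Define levels, types, coordinates, colours, blocks and the edges within blocks as in \ref{step}. Make
$(i,v,c)$ a parent of $(i',v',c')$, and join them, whenever $i'<i$ and $c'=\phi(v)$. This is a template, since every type of $H$
has vertices with all coordinates less than any given rational.

Again, all parents of vertices in a block have the same colour. So a clique consists of at most $\kappa$ vertices in one block
and at most one vertex of higher level. For the same reason, the vertical edges of a rainbow induced path consist of at most
$r-1$ steps up followed by at most $r-1$ steps down. Every segment except the highest is next to a parent on the path, and this
parent is adjacent to the whole block of the segment; so the segment has only one vertex. The highest segment has at most $b$
vertices. This proves \ref{cliquestep}.~\bbox

Now we prove \ref{lower}, which we restate with explicit constants.

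\begin{thm}\label{lower2}
Let $\kappa\ge 2$ and $s\ge 1$, and let $r=\lfloor s/(2\kappa)\rfloor$. If $r$ is sufficiently large, then
$f(\kappa,s)\ge r^{\kappa}\,2^{-9\sqrt{\log r}}$.
\end{thm}
\Proof
Let $j=\lfloor\sqrt{\log r}\rfloor$ and $q=\lfloor r^{1/(j+1)}/5\rfloor$. Since $r$ is large, $q\ge r^{1/(j+1)}/10\ge 2$.
We have $q(5q)^j\le r$, and
$$q^{2j}\ge r^2\cdot r^{-2/(j+1)}\cdot 100^{-j}\ge r^2\,2^{-9\sqrt{\log r}}.$$
Start with the template of \ref{iterate}, and apply \ref{cliquestep} $\kappa-2$ times with this value of $r$. We obtain a
template with $r^{\kappa-2}q^{2j}$ types and clique number at most $\kappa$, in which every rainbow induced path has at most
$r+2(\kappa-2)(r-1)\le s$ vertices. The result follows from \ref{finite}. This proves \ref{lower2}.~\bbox

\section{Conclusion}

For triangle-free graphs we now have
$$s^{2-o(1)}\le f(2,s)\le (27/4)^s,$$
and the main remaining question is whether $f(2,s)$ is bounded by a polynomial. We suspect that it is, and even that the lower
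bound has the right exponent, but we have no proof.

A subexponential bound cannot be obtained just by improving \ref{thin}. To see this, start with a template with one type and no
edges, and apply the construction of \ref{cliquestep} $d$ times with $r=2$. Each application adds at most one colour to those
that occur on the higher-coloured neighbours of a vertex. So, ordering the vertices by colour, we obtain $d$-thin coloured
graphs with chromatic number at least $2^d$ in which every rainbow induced path has at most $2d+1$ vertices. These graphs have
triangles when $d\ge 2$. To do better along the lines of section 2, one would have to use the bound on the clique number a
second time, after \ref{partition}.

Our counterexamples come from Ramsey's theorem, and use a very large number of colours. Is \ref{aravind} true when $\phi$ uses
only $\chi(G)$ colours? In that case \ref{fewcolours} gives a rainbow induced path with
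$\Omega((\chi(G)/\log\chi(G))^{1/3})$ vertices.

Finally, \ref{aravind} holds for chromatic number at most four~\cite{babu}, and fails for chromatic number seven by
\ref{seven}. We do not know what happens for five and six.

\begin{thebibliography}{99}

\bibitem{structure} N. R. Aravind, S. Cambie, W. Cames van Batenburg, R. de Joannis de Verclos, R. J. Kang and V. Patel,
``Structure and colour in triangle-free graphs'', {\em Electronic J. Combinatorics} 28(2) (2021), \#P2.47.

\bibitem{agm} N. R. Aravind, S. Gupta and R. Mathew, ``Towards a conjecture on long induced rainbow paths in triangle-free
graphs'', arXiv:2601.00602 (2026).

\bibitem{babu} J. Babu, M. Basavaraju, L. S. Chandran and M. C. Francis, ``On induced colourful paths in triangle-free
graphs'', {\em Discrete Applied Math.} 255 (2019), 109--116.

\bibitem{variants} M. Basavaraju, L. S. Chandran, M. C. Francis and K. Murali, ``Variants of the Gy\'arf\'as-Sumner conjecture:
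oriented trees and rainbow paths'', {\em J. Graph Theory} 108 (2025), arXiv:2111.13115.

\bibitem{local} P. Erd\H{o}s, Z. F\"uredi, A. Hajnal, P. Komj\'ath, V. R\"odl and \'A. Seress, ``Coloring graphs with locally
few colors'', {\em Discrete Math.} 59 (1986), 21--34.

\bibitem{eh} P. Erd\H{o}s and A. Hajnal, ``On chromatic number of infinite graphs'', in {\em Theory of Graphs (Proc. Colloq.,
Tihany, 1966)}, Academic Press, 1968, 83--98.

\bibitem{gallai} T. Gallai, ``On directed paths and circuits'', in {\em Theory of Graphs (Proc. Colloq., Tihany, 1966)},
Academic Press, 1968, 115--118.

\bibitem{gyarfas} A. Gy\'arf\'as, ``Problems from the world surrounding perfect graphs'', {\em Zastos. Mat.} 19 (1987), 413--441.

\bibitem{gs} A. Gy\'arf\'as and G. N. S\'ark\"ozy, ``Induced colorful trees and paths in large chromatic graphs'',
{\em Electronic J. Combinatorics} 23(4) (2016), \#P4.46.

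\bibitem{kierstead} H. A. Kierstead and W. T. Trotter, ``Colorful induced subgraphs'', {\em Discrete Math.} 101 (1992), 165--169.

\bibitem{kps} J. K\"orner, C. Pilotto and G. Simonyi, ``Local chromatic number and Sperner capacity'',
{\em J. Combinatorial Theory, Ser. B} 95 (2005), 101--117.

\bibitem{pawlik} A. Pawlik, J. Kozik, T. Krawczyk, M. Laso\'n, P. Micek, W. T. Trotter and B. Walczak, ``Triangle-free
intersection graphs of line segments with large chromatic number'', {\em J. Combinatorial Theory, Ser. B} 105 (2014), 6--10.

\bibitem{ramsey} F. P. Ramsey, ``On a problem of formal logic'', {\em Proc. London Math. Soc.} 30 (1930), 264--286.

\bibitem{roy} B. Roy, ``Nombre chromatique et plus longs chemins d'un graphe'', {\em Rev. Fran\c{c}aise Informat. Recherche
Op\'erationnelle} 1 (1967), 129--132.

\bibitem{ss} A. Scott and P. Seymour, ``Induced subgraphs of graphs with large chromatic number. IX. Rainbow paths'',
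{\em Electronic J. Combinatorics} 24(2) (2017), \#P2.53.

\end{thebibliography}
\end{document}
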